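# Theta function solutions of the ultradiscrete Somos-6, Somos-7 and Gale–Robinson equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the initial value problem for the ultradiscrete Gale–Robinson equations of every order, with arbitrary real coefficients and initial values, by reading the initial values as weights of spanning forests on a torus. The solution is a tropical theta function of Prym type. We compute its period matrix for Somos-6 and Somos-7, and prove Can's conjecture on the denominators of Gale–Robinson sequences.

## 1. Introduction

The Laurent property and slow degree growth are two standard signs of integrability for a difference equation. The Gale–Robinson recurrences, which are reductions of the cube (discrete BKP) recurrence, have both [1, 2, 3]. Let $p=(p_1,p_2,p_3)$ be positive integers with greatest common divisor 1, and let $N=p_1+p_2+p_3$. Ultradiscretization [4] turns the recurrence into
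$$F_{n+N}+F_n=\max_{i=1,2,3}\big(\alpha_i+F_{n+p_i}+F_{n+N-p_i}\big),\qquad \alpha_i\in\mathbb R. \tag{1}$$
For $\alpha_i=0$, the triples $(1,1,2)$, $(1,2,2)$, $(1,2,3)$, $(1,2,4)$ give Somos-4, 5, 6, 7. The solution $F_n$ is the support function of the Newton polytope of the $n$-th Laurent polynomial.

Nakata [5] solved the ultradiscrete Somos-4 and 5 equations for arbitrary initial values, using finitely many fixed polygons. For higher orders, the closed formulas we know of concern the special initial values that describe denominators. Bykovskii, Romanov and Ustinov [6] treated Somos-4 to 7 and expected an extension to all Gale–Robinson sequences; see also [7]. Can [8] conjectured the general formula and proved it for $p=(1,2,r)$.

In this paper we solve (1) for all $p$, all coefficients and all initial values (Theorem 2), and deduce Can's conjecture (Theorem 8). We also show that no finite polytope formula of Nakata's kind exists for Somos-6 (Corollary 10).

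Several earlier works guided the method. Over $\mathbb C$, Prym theta functions solve Somos-6 [9] and the periodic cube recurrence [10], whose relation to networks on a torus is developed in [11]. Tropical theta functions solve the ultradiscrete periodic Toda lattice [12]. Optimal dimer configurations and electrical flows on tropical spectral curves appear in [13]. George [14] tropicalized Fock's formula for dimer weights, and the first half of Proposition 6 is a combinatorial counterpart of that formula. The new ingredients are the treatment of the symmetric, non-generic weights of the cube recurrence (Lemmas 3 and 5) and the resulting maximum over odd functions.

Section 2 explains the form of the solution. Section 3 solves the general equation, and Section 4 treats Somos-6 and 7.

## 2. Key idea

The solution $-1,0,0,0,1,1,2,3,3,\dots$ of the ultradiscrete Somos-4 equation can be written as
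$$F_n=-1+\tfrac32n-\tfrac12n^2+\max_{m\in\mathbb Z}\{m(3n-4)-4m^2\}.$$
We shall replace the single integer $m$ by an integer function on a hexagon.

Throughout, $\{i,j,k\}=\{1,2,3\}$, $d_i=\gcd(p_j,p_k)$ and $\mathbf 1=(1,1,1)$. The parity of $x\in\mathbb Z^3$ is that of $x_1+x_2+x_3$. Put
$$Q(x)=\tfrac12\sum_i(\alpha_i-\alpha_j-\alpha_k)x_jx_k,\qquad \Phi(x)=F_{p\cdot x}+Q(x).$$
Then (1) becomes the ultradiscrete cube recurrence
$$\Phi(x)+\Phi(x+\mathbf 1)=\max_i\big(\Phi(x+\mathbf e_i)+\Phi(x+\mathbf e_j+\mathbf e_k)\big). \tag{2}$$
Adding a function of one coordinate to $\Phi$ preserves (2).

Let $\Pi$ be the plane $p\cdot x=0$ and let $\Lambda=\Pi\cap\mathbb Z^3$. Orient $\Pi$ by the area form defined by $u\times v=(u\wedge v)p$. The hexagon
$$\Delta=\{f\in\Pi:\ |2f_i|\le N-p_i\ \text{for all } i\}$$
has corners $\frac12s\times p$, where $s$ runs over the six non-constant vectors in $\{\pm1\}^3$. Its *lattice points* are the points congruent to the corners modulo $\Lambda$. Its sides are translates of $\gamma_i=\mathbf e_i\times p$ and consist of $d_i$ unit segments. Label these segments by the residues $\tau$ modulo $d_i$, giving opposite segments the same label. Let $x_\tau$ be the signed number of integers in $[0,x_i)$ congruent to $\tau$, so that $\sum_\tau x_\tau=x_i$.

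Fix a centrally symmetric lattice triangulation of $\Delta$ that uses all boundary lattice points and has an edge $e_0=(f_0,-f_0)$. Let $\mathcal A(x)$ be the set of integer functions $h$ on its vertices such that:

- $h(-f)=-h(f)$, and every value has the parity of $x$;
- $h=s\cdot x$ at the corner $\frac12s\times p$;
- $h$ increases by $2x_\tau$ along the segment $\tau$, traversed in the direction $\gamma_i$.

For an oriented edge $e=(f,f')$, write $e^*=(-f',-f)$ and $\eta_e(h)=\frac12(h(f)-h(f'))$. Consider an energy
$$\mathcal E(h)=\tfrac12\sum_{e\ne e_0}U_e(\eta_e(h))+V(h(f_0)). \tag{3}$$
Here the sum is over interior edges, each $U_e$ is convex, and $V(a+1)-V(a-1)$ is non-decreasing in $a$. The last condition gives
$$V(a+1)+V(b-1)\le V(a)+V(b)\qquad(b>a,\ b-a\text{ odd}). \tag{4}$$

**Proposition 1.** *Let $W(x)=-\min_{\mathcal A(x)}\mathcal E$. If the minimum exists at the six points on the right of (2), then it exists at $x$ and $x+\mathbf 1$, and $W$ satisfies (2) at $x$.*

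*Proof.* Let $h,h'$ belong to opposite vertices of the unit cube, and put $\delta=h'-h$, whose values are odd integers. Suppose that $\varepsilon$ is an odd function, that $\eta_e(\varepsilon)$ lies between $0$ and $\eta_e(\delta)$ on every edge, and that $\varepsilon(f_0)\in\{0,\operatorname{sgn}\delta(f_0)\}$. By convexity and (4), passing to $(h+\varepsilon,h'-\varepsilon)$ does not increase the total energy.

On this cube, a step $\mathbf e_i$ changes the boundary value at $f$ by a sign $s_i(f)$. The vector $s(f)$ takes its six non-constant values on six consecutive arcs.

If $h\in\mathcal A(x+\mathbf e_i)$ and $h'\in\mathcal A(x+\mathbf e_j+\mathbf e_k)$, take $\varepsilon=\operatorname{sgn}\delta$. On the boundary it equals $-s_i$, so the new pair lies in $\mathcal A(x)\times\mathcal A(x+\mathbf 1)$.

Conversely, let $h\in\mathcal A(x)$ and $h'\in\mathcal A(x+\mathbf 1)$. Then $\delta=\pm1$ alternately on the six arcs. The three positive arcs cannot lie in one component of $\{\delta>0\}$: by symmetry the negative arcs would then be connected too, contradicting planarity. So some component $X$ contains exactly one positive arc.

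If $X$ is adjacent to $-X$, then $X\cup -X$ separates the other two positive arcs, and separates each of them from its opposite. In that case replace $X$ by the component of one of them. We may therefore assume that $X$ is not adjacent to $-X$, so $\pm f_0\notin X$.

Take $\varepsilon=2$ on $X$, $-2$ on $-X$, and $0$ elsewhere. On the boundary $\varepsilon=s_j+s_k$ for some $j,k$. The new pair lies in $\mathcal A(x+\mathbf e_j+\mathbf e_k)\times\mathcal A(x+\mathbf e_i)$. The two exchanges prove the claim. □

It remains to show that every solution arises in this way.

## 3. Ultradiscrete Gale–Robinson

The initial values determine $\Phi$ on $S=\{x:0\le p\cdot x<N\}$. Project the unit squares with corners in $S$ to $\Pi$ along $\mathbf 1$. They form a $\Lambda$-periodic tiling by rhombi, with $N$ vertices and $N$ rhombi on the torus $\Pi/\Lambda$. A *track* is the chain of rhombi between the planes $x_i=m$ and $x_i=m+1$, and its *rungs* are its edges parallel to $\mathbf e_i$. On the torus, tracks correspond to the residues $\tau$.

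Let $\mathcal G$ be the graph joining each vertex (black) to the centres of the adjacent rhombi (white). Each face of $\mathcal G$ contains one edge $xx'$ of the tiling, and we name the face after that edge. If $\rho$ has corners $a,b,a',b'$ in cyclic order, put
$$w(a,\rho)=\tfrac12\big(\Phi(a)+\Phi(a')-\Phi(b)-\Phi(b')\big).$$
These weights are periodic, with one number per rhombus up to sign. Every periodic choice of the $N$ numbers comes from some function $\Phi$ on $S$, by integration along tracks. We call the weights *generic* if the $N$ numbers are linearly independent over $\mathbb Q$.

A perfect matching $M$ of $\mathcal G$ on the torus gives an arrow $a\to a'$ whenever $a$ is matched to $\rho$. The chosen diagonals form the *forest* of $M$, and each of its components contains one cycle. The weight $w(M)$ depends only on the forest. We use the toroidal Temperley correspondence ([15], [16, §2.1]):

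> The cycles are non-contractible and parallel, and may be reversed independently. If $f(M)$ is half the sum of their homology classes, then $M-M'$ has homology class $f(M)-f(M')$.

Edges of $\mathcal G$ are oriented from black to white here. If $\Lambda$ does not preserve parity, apply the statement on the double cover. It follows that the *slope* $f(M)$ differs by a constant from half the sum of all the arrows. The constant is zero, since both quantities range over centrally symmetric sets.

Define
$$H(P)=\max_M\{w(M)+f(M)\wedge P\}\qquad(P\in\Pi).$$
Let $\Gamma$ be the corner locus of $H$. Its cells are indexed by slopes. We write $e=(f,f')$ both for an edge of the dual subdivision and for the corresponding edge of $\Gamma$, oriented with the cell $f$ on its left. If this edge runs from $P$ to $P'$, then $P'-P=\ell_e(f-f')$ with $\ell_e>0$. Unbounded edges are called *legs*.

For non-generic weights, we take a sequence of generic weights tending to $w$ with the same optimal matchings, and pass to the limit. Then $\ell_e\ge0$.

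**Theorem 2.** *For arbitrary real $\alpha_i$ and $F_0,\dots,F_{N-1}$, the subdivision dual to $\Gamma$ is a triangulation as in Section 2. The solution of (1) is*
$$F_{p\cdot x}+Q(x)=\sum_{i}g_i(x_i)+\max_{h\in\mathcal A(x)}\Big\{\sum_{f}z_fh(f)-\mathcal D(h)-\omega(h(f_0))\Big\},\qquad \mathcal D(h)=\tfrac14\sum_e\ell_e\,\eta_e(h)^2, \tag{5}$$
*where $f$ and $e$ run over interior vertices and interior edges. The function $\omega$ has period $K$, the lattice length of $e_0$. Each $g_i$ is a quadratic polynomial plus a function of period $d_i$. Moreover, $\ell_e=0$ if $e$ ends at a boundary point other than a corner.*

The constants are found by a finite computation. The $\ell_e$ come from $\Gamma$. The $z_f$ and $\omega$ come from the sums of weights $\beta_e$ in Lemma 4, and the $g_i$ from matching the initial values.

From here to Proposition 6, the weights are generic.

**Lemma 3.**

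*(a) Each cell has a unique optimal matching $M_f$. Its cycles point the same way, and $M_{-f}$ is its reversal. One edge $e_0=(f_0,-f_0)$ passes through $P=0$, and the forest of $M_{f_0}$ has $K$ cycles.*

*(b) For $e\neq e_0$, the forests of $M_f$ and $M_{f'}$ differ, and $M_f-M_{f'}$ is one simple cycle $C_e$.*

*(c) For a leg, $C_e$ is the zigzag along one side of a track, and each side of each track occurs once. If the leg points outward, the track is on the right of $C_e$.*

*(d) The dual subdivision triangulates $\Delta$, using all lattice points except those inside $e_0$. At a vertex $P$, the edges lying in some but not all optimal matchings form a connected graph $\mathcal G_P$.*

*Proof.* Distinct forests have distinct weights. At $P=0$, the optimal matchings are therefore the orientations of the heaviest forest. Suppose two matchings optimal at $P$ share a forest. Its cycles then have a class $\gamma$ with $\gamma\wedge P=0$, so $H(P)\le H(0)$. Since $H$ is even and convex, the forest is the heaviest one and $P\in e_0$. This proves (a).

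Encode a forest by a sign for each rhombus. By genericity, a rational affine relation among the weights of forests also holds among their sign vectors. Three distinct sign vectors are never collinear. Hence exactly two matchings are optimal inside an edge $e\ne e_0$. If they differed by several cycles there would be more than two, which proves (b).

The coordinate $2f_i(M)$ is the net number of arrows crossing the tracks of type $i$, and these tracks contain $N-p_i$ rhombi. So $f(M)\in\Delta$, and $2f_i=N-p_i$ exactly when each such rhombus is matched to its lower side. The lower sides form $d_i$ zigzag cycles, each of which can be matched in two ways.

The remaining vertices satisfy $p\cdot x\ge N-p_i$. They are the top corners of the remaining rhombi, and induction on $p\cdot x$ shows that their matching is forced. The resulting slopes fill a side of $\Delta$. The zigzags have distinct weights, so they switch one at a time. Far along a leg, the arrows cross its track from left to right. This proves (c).

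For (d), note that $\mathcal G_P$ is a union of alternating cycles of an optimal matching, each of which can be switched without loss. These cycles are non-contractible by the first paragraph, and two of them are not parallel. So $\mathcal G_P$ is connected and its faces are discs. If it has only one face, Euler's formula and the balance of colours make it a theta graph. There are then three optimal matchings, and their slopes form a unimodular triangle.

Suppose there are at least two faces, and let $X$ be one of them. The vertices inside $X$ are matched to each other. Euler's formula then gives $\sum(2-q)=2$, summed over the white corners of $X$, where $q$ counts the faces of $\mathcal G$ in the corner. Thus some corner has $q=1$.

The cycle $\partial X$ has weight zero, since it is a null-homologous combination of differences of optimal matchings. By genericity, around each white vertex $X$ occupies no face, all four faces, or two adjacent faces. Hence $\partial X$ consists of whole diagonals. At the corner with $q=1$, $X$ lies on both sides of an edge. So there is a closed curve through $X$ crossing $\mathcal G_P$ once, and it is non-contractible.

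A second face gives a disjoint such curve, which $\partial X$ separates from the first. Therefore $\partial X$ contains a non-contractible cycle of diagonals, of class $\gamma$ say. The two halves of a diagonal have equal weights, so optimality gives $\gamma\wedge P=0$. The optimal weights then lie on a rational line, and there are at most two optimal forests. Thus $P$ is an end of $e_0$, and its dual cell is a triangle on $e_0$.

This triangle has height one. Indeed, lift a transversal alternating cycle of $M_{f_0}$ in $\mathcal G_P$. Take a piece running from a lifted forest cycle to its next translate, and close it along that cycle. The resulting closed walk has height one, and it decomposes into switchable cycles. □

For each vertex $x$ of the tiling we now define a function $h_x$. Number the components of the lifted forest of $M_f$ consecutively from right to left, giving the component of the origin the number $0$. Let $h_x(f)$ be the number of the component containing $x$. Then $h_x$ is odd, it changes by $\pm1$ between adjacent vertices, and
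$$h_{x+\mu}(f)=h_x(f)+2f\wedge\mu\qquad(\mu\in\Lambda). \tag{6}$$

Let $\phi_e$ be the height function of $M_f-M_{f'}$. It is a function on the faces of the planar graph $\mathcal G$, and is higher by one on the left of each lifted cycle. We write $Z_j$ for the lifted cycle between the heights $j\pm\frac12$. Since $M_f-M_{-f}$ consists of the forest cycles, on the face $xx'$ we have
$$\phi_e+\phi_{e^*}=\eta_e(h_x)+\eta_e(h_{x'}) \tag{7}$$
up to a constant.

By linear programming duality, each $P$ has a *potential* $\psi$ on the vertices of the planar graph $\mathcal G$. It satisfies $\psi(v+\mu)=\psi(v)+P\wedge\mu$ and $\psi(\rho)\ge\psi(x)+w(x,\rho)$, with equality on the edges of optimal matchings. It can be chosen with equality only there.

Given an optimal matching, direct its edges from white to black with weight $-w$, and all other edges from black to white with weight $w$. This digraph is strongly connected on the torus, because the angles of the rhombi give a fractional perfect matching of full support.

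At a vertex $P$ of $\Gamma$, potentials are determined on $\mathcal G_P$ up to a constant. Let $\psi_P$ be the least potential with given values there. Its value at $v$ is the supremum of $\psi_P(v_0)$ plus the weight of a directed path from $v_0\in\mathcal G_P$ to $v$.

**Lemma 4.** *Let $e$ run from $P$ to $P'$. Then $\psi_{P'}-\psi_P$ is a constant $\beta_e(j)$ on $Z_j$, and $\beta_e$ is non-decreasing. For $e\ne e_0$ we have $\beta_e(j)=y_e+\ell_ej$ with a constant $y_e$, while $\beta_{e_0}(j+K)=\beta_{e_0}(j)+K\ell_{e_0}$. If $x$ is a vertex of a face with $\phi_e=q$, then*
$$\beta_e(q-\tfrac12)\le\psi_{P'}(x)-\psi_P(x)\le\beta_e(q+\tfrac12). \tag{8}$$

*Proof.* Both potentials give equality along $Z_j$, so their difference is constant there. Translation by $\mu$ raises $j$ by $(f-f')\wedge\mu$ and raises the difference by $\ell_e(f-f')\wedge\mu$. This gives the two formulas.

For $e_0$, a transversal cycle in $\mathcal G_{P'}$ supplies directed paths between all consecutive $Z_j$, all in one direction. Along these paths $\psi_P$ increases at least as much as $\psi_{P'}$. So $\beta_{e_0}$ is monotone, and it is non-decreasing because $\ell_{e_0}>0$.

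Finally, a path starting in $\mathcal G_P$ can be extended backward within $\mathcal G_P$ to some $Z_j$. A path from there to $x$ meets $Z_{q\pm1/2}$. Hence $\psi_P(x)$ and $\psi_{P'}(x)$ are suprema over the same paths, those starting on these two cycles. This gives (8). □

**Lemma 5.** *The additive constants in $\psi_P$ and $\phi_e$ can be chosen so that (7) holds exactly and the following hold.*

*(a) For $e\ne e_0$, we have $\{\phi_e,\phi_{e^*}\}=\{\eta_e(h_x),\eta_e(h_{x'})\}$ on the face $xx'$. If $e$ is also bounded, then $y_e=y_{e^*}$.*

*(b) For each face, $(\phi_e)_e$ is a flow on $\Gamma$ that is conserved except at the ends of $e_0$.*

*Proof.* For $e\ne e_0$, let $R_e$ be the set of rhombi where the two forests differ. Both $C_e$ and $C_{e^*}$ turn exactly at these rhombi. Remove their diagonals from the forests. Each remaining tree has one vertex matched into $R_e$ by $M_f$ and one by $M_{f'}$, so $C_e$ traverses it once. It avoids the components that contain a cycle. The same holds for $C_{e^*}$.

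*Step 1: $\psi+\psi^*$ is constant on $R_e$, for potentials $\psi$ at $P\in e$ and $\psi^*$ at $-P$.*

By continuity we may take $P$ inside $e$, and choose potentials with equality only on optimal edges. For a lifted tree $T$, let $\chi(T)$ be the common value of $\psi$ at the black vertices of $C_e$ in $T$. Put $\chi=-\infty$ on the other components. Since $\psi$ does not increase along arrows, a corner $a\in T$ of $\rho\in R_e$ satisfies
$$\psi(\rho)\ge\chi(T)+w(a,\rho),$$
with equality exactly when $(a,\rho)$ lies on $C_e$. Define $\chi^*$ in the same way.

Walk around $T$, and let $(a_r,\rho_r)$ be the successive incidences with $R_e$. Between two incidences, the neighbouring vertices lie in one component $T_r$. The cycle $C_{e^*}$ uses one of the two corners of $\rho_r$ adjacent to $a_r$, and these have weight $-w(a_r,\rho_r)$. Hence
$$t_r:=\psi^*(\rho_r)+w(a_r,\rho_r)=\max\big(\chi^*(T_{r-1}),\chi^*(T_r)\big).$$
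The largest $t_r$ therefore occurs at least twice. On the other hand, $\chi(T)+t_r\le(\psi+\psi^*)(\rho_r)$, with equality only at the two incidences on $C_e$. So if one of these two maximizes the periodic function $\psi+\psi^*$ on $R_e$, the other does too. This propagates around $C_e$.

*Step 2: normalization.* At a vertex $P$, the sets $R_e$ cover each of their rhombi exactly twice, so the constants of Step 1 agree. Normalize so that $\psi_P+\psi_{-P}=0$ on these rhombi.

Let $e$ be bounded, and let a lift of $\rho\in R_e$ have index $j$ for $e$ and $j^*$ for $e^*$. Since $e^*$ runs from $-P'$ to $-P$, we get $\beta_e(j)=\beta_{e^*}(j^*)$. So $j-j^*$ is constant. For a leg this is clear from Lemma 3(c). Choose the constants in $\phi_e,\phi_{e^*}$ so that $j=j^*$ and (7) holds. Then $y_e=y_{e^*}$.

*Step 3: proof of (a).* The periodic integer function $\delta_e=\phi_e-\phi_{e^*}$ satisfies $|\delta_e|\le1$ on the faces around $R_e$. If the region $|\delta_e|\ge2$ were non-empty, its boundary would contain a cycle in $C_e\cup C_{e^*}$ avoiding $R_e$. Such a cycle would lie in a tree. So $|\delta_e|\le1$ everywhere.

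Also $|\eta_e(h_x)-\eta_e(h_{x'})|\le1$. By (7), it now suffices to find one face where this difference has the parity of $\delta_e$.

Suppose an arrow $a\to a'$ of a lifted cycle $Z$ of $M_f$ is crossed from left to right by an arrow $b\to b'$ of $M_{f'}$. Let $Z'$ be the cycle in the component of $b$. Consider two situations, and read off $\delta_e$ on the faces $ab,\,ba',\,a'b',\,b'a$:

- (A) The arrow $b\to b'$ lies on $Z'$. The values are $0,-1,0,-1$.
- (B) It does not, and $Z$ lies to the left of $Z'$. The values are $1,-1,0,0$.

In both situations, the component numbers for $f$ and for $f'$ rise by one from $b'$ to $a'$. So the parities agree on $a'b'$. In the mirror images all signs are reversed.

One of these situations always occurs. If $f\wedge f'\ne0$, the cycles cross, and do so from left to right when $f\wedge f'<0$. If $f\wedge f'=0$, the cycles of both matchings point the same way, because $e$ does not contain the origin. They are not all common, so after exchanging $f$ and $f'$ if necessary, some $Z$ passes through $R_e$. Follow the arrows of $M_{f'}$ from there to $Z'$. Either $Z'$ crosses $Z$, in both directions, or the last crossing of $Z$ is (B) or its mirror image.

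This proves (a). It also shows that $\delta_e$ takes the value $-1$ if $f\wedge f'\le0$, and the value $1$ if $f\wedge f'\ge0$.

*Step 4: proof of (b).* Consider a vertex not on $e_0$, with outgoing edges $(f,f')$, $(f',f'')$, $(f'',f)$. The sum $\sum\phi_e=\frac12\sum\delta_e$ is independent of the face. By (a), on each face either none or two of the three $\delta_e$ are non-zero. If the sum were positive, no $\delta_e$ would ever equal $-1$. Then $f\wedge f'$, $f'\wedge f''$ and $f''\wedge f$ would all be positive, and the origin would lie inside the triangle. This is impossible, since the origin lies on $e_0$. A negative sum is excluded in the same way. □

For a leg, $\delta_e\neq0$ exactly on the rungs of its track $\tau$. Hence $\eta_e(h_x)=\pm x_\tau$, with the sign fixed by (6). Labelling the boundary segments by their tracks, we obtain $h_x\in\mathcal A(x)$.

In (3), take $U_e(q)=\frac12\ell_eq^2+y_eq$, and take $V$ with $V(j+1)-V(j-1)=\beta_{e_0}(j)$. This fixes $V$ up to a constant and a multiple of $(-1)^j$.

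**Proposition 6.** *For a suitable choice of that multiple, there are functions $g_i$ such that, for all $x\in S$,*
$$\Phi(x)=\sum_ig_i(x_i)-\mathcal E(h_x),\qquad \mathcal E(h_x)=\min_{\mathcal A(x)}\mathcal E.$$

*Proof.* Put $U_{e_0}(j+\frac12)=V(j)+V(j+1)$. Then $U_e(j+\frac12)-U_e(j-\frac12)=\beta_e(j)$ for every bounded edge. For a flow $\phi$, let $E(\phi)=\sum_eU_e(\phi_e)$, summed over bounded edges. Write $E(xx')$ for its value at the flow of the face $xx'$. By Lemma 5,
$$E(xx')=\mathcal E(h_x)+\mathcal E(h_{x'}).$$

*The value.* Let $xx'$ and $xx''$ be the faces to the right and left of an edge $x\to\rho$ of $\mathcal G$. The difference $\pi$ of their flows is conserved at every vertex. If $\pi_e\ne0$, then $x$ lies on the cycle $Z_j$ separating the two faces. Summation by parts gives
$$E(xx'')-E(xx')=\sum_e\pi_e\big(\psi_{P'}(x)-\psi_P(x)\big)=\sum_{l}\pi_l\,\psi_{P_l}(x),$$
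where $l$ runs over the outward legs and $P_l$ is the starting point of $l$.

By Lemma 3(c), only two legs contribute. The zigzag through $x$ along the track with rung $xx'$ has $\pi_l=1$, and the one with rung $xx''$ has $\pi_l=-1$. Equality along the first zigzag gives
$$\psi_{P_l}(x)=\Phi(x')-\Phi(x)+c(x,x'),$$
where $c$ depends only on the lifted zigzag. The same holds for the second. Therefore
$$r(x)=E(xx')+\Phi(x)+\Phi(x')+c(x,x')$$
does not depend on the neighbour $x'$.

The difference $r(x)-r(x')$ depends only on the track, so $r$ is a sum of functions of one coordinate. Put $\Xi(x)=\Phi(x)+\mathcal E(h_x)-\frac12r(x)$. Then $\Xi(x)+\Xi(x')$ also depends only on the track. Summing over opposite sides of a rhombus shows that it has the same value on crossing tracks, so it is constant. Hence $\Xi$ depends only on parity, and we absorb it into $V$.

*The minimum.* Let $\xi\in\mathcal A(x)$. Choose a neighbour $x'$, put $h'=h_{x'}$, and let $\phi$ be the flow of the face $xx'$. With $\sigma=\operatorname{sgn}(\xi-h')$ and $\varepsilon=\max(\xi-h'-1,0)$, we have
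$$\eta_e(\xi)-\eta_e(h')=\eta_e(\sigma)+\eta_e(\varepsilon)+\eta_{e^*}(\varepsilon).$$
No two terms on the right have opposite signs.

Since $\Gamma$ is trivalent, the unit flow $\eta(\sigma)$ runs along disjoint simple curves. One of them is a symmetric path through $e_0$ joining two opposite legs. The others are closed and come in opposite pairs. Let $\pi$ be the part of $\eta(\sigma)$ on one curve from each pair and on one half of the path, with half the value on $e_0$. Put
$$\tilde\phi=\eta(h')+\pi+\eta(\varepsilon).$$
By Lemma 5(a), we can choose the half so that $\tilde\phi=\phi$ on the legs.

Now $\tilde\phi_e+\tilde\phi_{e^*}=\eta_e(\xi)+\eta_e(h')$, and $\tilde\phi_e$ lies between these two summands. Convexity and (4) give $E(\tilde\phi)\le\mathcal E(\xi)+\mathcal E(h')$.

The integer flow $\tilde\phi-\phi$ vanishes on the legs and is conserved away from the ends of $e_0$. Adding its image under $e\mapsto e^*$ gives a conserved flow, so its divergences at the two ends are equal. Their sum is zero, so both vanish. By (8),
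$$E(\tilde\phi)-E(\phi)\ge\sum_e(\tilde\phi_e-\phi_e)\big(\psi_{P'}(x)-\psi_P(x)\big)=0.$$
Thus $\mathcal E(\xi)+\mathcal E(h')\ge E(\phi)=\mathcal E(h_x)+\mathcal E(h')$. □

*Proof of Theorem 2.* For fixed optimal matchings, all constants in $\mathcal E$ can be taken linear in the weights. So Proposition 6 passes to the limit and holds for the given weights. By Proposition 1 and induction on $p\cdot x$, in both directions, $\Phi(x)=\sum g_i(x_i)+W(x)$ on all of $\mathbb Z^3$.

It remains to put this in the form (5). The weight of a zigzag is the increment of $\Phi(x+\mathbf e_i)-\Phi(x)$ over one period. For data coming from (1), this increment depends only on $Q$. Hence parallel legs lie on one line, and the cells between them have zero width. The interior edges at non-corner boundary points therefore have $\ell_e=0$, and the legs of direction $\gamma_i$ start at one point $P_i$. We absorb the terms linear in the boundary values into the $g_i$.

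We need one more summation by parts. Let $\zeta\in\mathcal A(\mu)$ with $d_i\mid\mu_i$ for all $i$. Suppose that $\ell_e\eta_e(\zeta)=t(P')-t(P)$ on bounded edges, for an odd function $t$. The flow $\eta(h)$ sends a total of $\pm x_i$ through the legs of direction $\pm\gamma_i$. Hence
$$\mathcal D(h+\zeta)-\mathcal D(h)=\sum_ix_i\,t(P_i)+\text{const}\qquad(h\in\mathcal A(x)). \tag{9}$$
For $\mu\in\Lambda$, this applies with $\zeta(f)=2f\wedge\mu$ and $t(P)=P\wedge\mu$.

Put $\tilde V(j)=V(j)-\frac14\ell_{e_0}j^2$. By Lemma 4, $\tilde V(j+K)-\tilde V(j)=b+b'(-1)^j$ for some constants $b,b'$. Take $\mu\in\Lambda$ with $2f_0\wedge\mu=K$. The function $\Phi(x+\mu)-\Phi(x)$ is affine. So (9) shows that $b'(-1)^{x_1+x_2+x_3}$ is a sum of functions of one coordinate, which forces $b'=0$. Thus $\tilde V$ is linear plus a $K$-periodic function $\omega$.

Applying (9) to all $\mu\in\Lambda$ now shows that $g_i(x_i+d_i)-g_i(x_i)$ is affine. □

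We turn to the properties of the solution.

**Corollary 7.** *Every solution of (1) satisfies $F_n=\kappa n^2+\lambda n+O(1)$. Let $\mathcal D_{\min}(x)$ be the minimum of $\mathcal D$ over real odd functions with corner values $s\cdot x$. Then $\kappa$ is determined by the condition that*
$$\kappa(p\cdot x)^2+Q(x)+\mathcal D_{\min}(x)\quad\text{has no }x_1x_2\text{ term}. \tag{10}$$
*If the coefficients and initial values are rational, the remainder is periodic.*

*Proof.* In (5), replacing the integer maximum by the real one and dropping $\omega$ changes the value by a bounded amount. The real maximum is a quadratic polynomial in $x$. This gives the expansion and (10).

For rational data, choose $u\in\mathbb Z^3$ with $p\cdot u=1$, and a rational minimizer defining $\mathcal D_{\min}(u)$. Minimality supplies a function $t$ as in (9). A suitable integer multiple $\zeta$ of the minimizer lies in $\mathcal A(Lu)$, with $d_i\mid L$ and $K\mid\zeta(f_0)$. By (9), $F_{n+L}-F_n$ is affine in $n$. □

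The next statement is Conjecture 1 of [8].

**Theorem 8.** *Let the $p_i$ be distinct and $\alpha_i=0$. Let $F_0=-1$ and $F_1=\dots=F_{N-1}=0$. Then $F_n-n^2/(2L)$ has period*
$$L=p_1p_2p_3+d_1p_1^2+d_2p_2^2+d_3p_3^2 .$$

*Proof.* In each of the first $N-1$ backward steps, at most two of the three terms involve $F_0$. So $F_{-1}=\dots=F_{1-N}=0$, and therefore $F_{-n}=F_n$.

*The curve.* Up to a constant, the weight of a forest is minus the degree of the vertex $0$. This degree is at least 1, and it equals 2 at the corners of $\Delta$. Let $H_f$ be the largest weight with slope $f$, normalized to vanish on the boundary. It is an integer, it is at most 1, and it is concave in $f$ by Lemma 3(d). Hence either $H_f\equiv0$, or $H_f=1$ at all interior lattice points.

In the first case $\kappa=0$. Then, with $p_1$ the smallest $p_i$, the sequence $F_n+F_{n+N}-F_{n+p_1}-F_{n+N-p_1}$ would be periodic and non-negative with mean zero. But it equals 1 at $n=-p_1$. So the second case holds.

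Subdivide each of the six sectors between the rays $\pm\gamma_i$, using the lattice points on the boundary of the convex hull of its non-zero lattice points. This gives vectors $u_r\in\Lambda$ with $u_r\wedge u_{r+1}=1$ and $u_{r-1}+u_{r+1}=b_ru_r$. Put $d(r)=d_i$ if $u_r=\pm\gamma_i/d_i$, and $d(r)=0$ otherwise. Then $b_r\ge1$ always, and $b_r\ge2$ when $d(r)=0$. For a function $t$ that is linear on the small sectors, write
$$t''(r)=t(u_{r-1})+t(u_{r+1})-b_rt(u_r).$$

Let $\sigma(P)=\max_{f\in\Delta}f\wedge P$, and let $\nu$ be linear on the small sectors with $\nu(u_r)=1$. Then
$$m_r:=(\sigma-\nu)''(r)=d(r)+b_r-2\ge0.$$
So $\sigma-\nu$ is the support function of a lattice polygon $\Delta^\circ$, the convex hull of the interior lattice points. It follows that $H=\sigma+\max(0,1-\nu)$.

The polygon $\Delta^\circ$ is two-dimensional. Otherwise $\sum_i|u_r\wedge\gamma_i|=2$ for some $r$, and the relation $\sum p_i\gamma_i=0$ would force two of the $p_i$ to be equal.

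Thus $\ell_{e_0}=0$, and $\Gamma$ is a wheel. Its rim joins consecutive $u_r$, and $m_r$ spokes join $0$ to $u_r$. All these segments have $\ell=1$. The legs start at $\pm P_i=\pm\gamma_i/d_i$.

*The period.* Formula (9) for $\mu\in\Lambda$ shows that $g_i$ has leading term $x_i^2/(2d_i)$.

Let $t$ be the odd function, linear on the six large sectors, with $t(\gamma_1)=p_2p_3$ and $t(\gamma_2)=t(\gamma_3)=0$. On these sectors it equals $p_3\gamma_3\wedge P$, $0$ or $-p_2\gamma_2\wedge P$. So it is integral on $\Lambda$, and $t''=-p_id_i$ at $P_i$.

Send the flow $t(P')-t(P)$ along each segment of the wheel. It is conserved at $0$ by oddness. The amount arriving at $u_r$ is
$$(m_r+2)t(u_r)-t(u_{r-1})-t(u_{r+1})=d(r)t(u_r)-t''(r).$$
This vanishes except at $\pm P_i$, where it equals $\pm\mu_i$ with
$$\mu=(p_2p_3+d_1p_1,\ d_2p_2,\ d_3p_3),\qquad p\cdot\mu=L.$$
The flow is therefore $\eta(\zeta)$ for some $\zeta\in\mathcal A(\mu)$. Inside $\Delta^\circ$, the values of $\zeta$ may be chosen freely, subject to oddness and parity.

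Since $\ell_{e_0}=0$, the function $\beta_{e_0}$ is constant, so $\omega$ has period $\gcd(2,K)$. If $K$ is even, then all $p_i$ are odd, and $L$ and $\zeta$ are even. In either case the shift by $\zeta$ preserves $\omega$. Now (5) and (9) give, for $n=p\cdot x$,
$$F_{n+L}-F_n=\sum_i\frac{\mu_ix_i}{d_i}-\frac{p_2p_3}{d_1}x_1+\text{const}=n+\text{const}.$$
So $F_n-n^2/(2L)$ is linear plus $L$-periodic. The linear part vanishes because $F$ is even. □

## 4. Ultradiscrete Somos-6 and 7

In both cases $\alpha_i=0$, the weights $H_f$ vanish on the boundary after normalization, and $\Delta$ has four interior lattice points $\pm\mathsf a,\pm\mathsf b$. Put $A=H_{\mathsf a}$ and $B=H_{\mathsf b}$. Let $\mathsf c_1,\mathsf c_2,\mathsf c_3$ be the corners with $s=(1,1,-1)$, $(1,-1,-1)$, $(1,-1,1)$. In the coordinates $(-2f_2,2f_3)$ these points are:

| | $\mathsf a$ | $\mathsf b$ | $\mathsf c_1$ | $\mathsf c_2$ | $\mathsf c_3$ |
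|---|---|---|---|---|---|
| Somos-6 | (0,1) | (2,1) | (4,1) | (4,3) | (2,3) |
| Somos-7 | (1,1) | (3,1) | (5,1) | (5,3) | (3,3) |

We use the tropical theta function [17]
$$\Theta(z;\Omega)=\max_{m\in\mathbb Z^2}\big(m\cdot z-\tfrac12m\cdot\Omega m\big).$$

For Somos-6, let $G_j=F_{j-1}+F_{j+1}-2F_j$, $G_j^-=\max(-G_j,0)$, $\Sigma=G_1+G_2+G_3+G_4$ and $\Sigma'=\Sigma+G_2+G_3$. The six rhombi have the pairs of diagonals $03|12$, $14|23$, $25|34$, $04|13$, $15|24$, $05|23$. Going through the choices of diagonals gives
$$\begin{aligned}
A=\max\big(&-G_1,-G_2,-G_3,-G_4,\,-G_1-G_2,\,-G_2-G_3,\,-G_3-G_4,\\
&\Sigma-G_1,\ \Sigma-G_4,\ \Sigma,\ -\Sigma+G_2^-+G_3^-\big),\\
B=\max\big(&\Sigma',\ -\Sigma'+G_2^-+G_3^-,\ |G_2+G_3|,\ -G_1-G_2,\ -G_3-G_4,\\
&G_1+G_2+G_4^-,\ G_3+G_4+G_1^-,\ G_4-\Sigma+G_2^-,\ G_1-\Sigma+G_3^-\big).
\end{aligned}$$

**Theorem 9.** *Every solution of the ultradiscrete Somos-6 equation has $A\le2B$ and $B\le 2A$. With $t=\max(B-A,0)$, it is*
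$$F_n=c_0+c_1n-\tfrac A2n^2+\Theta(z+nv;\Omega),\qquad v=\begin{pmatrix}3A-B\\2B-A\end{pmatrix},\quad \Omega=\begin{pmatrix}7A-2B-t&t\\t&8B-4A-t\end{pmatrix}.$$
*The constants $z,c_0,c_1$ are those supplied by Theorem 2.*

*Proof.* All lattice points are primitive, so $K=1$, and concavity of $H_f$ gives the two inequalities. Suppose the two triangles on an edge $(f,f')$ have apexes $g,g'$, with $g+g'=qf+(2-q)f'$. Then
$$\ell_e=qH_f+(2-q)H_{f'}-H_g-H_{g'}.$$
This gives the following lengths, with one edge listed from each opposite pair. A bar denotes the negative of a point, and a dash an absent edge.

| | $\mathsf{bc}_1$ | $\mathsf{bc}_2$ | $\mathsf{bc}_3$ | $\mathsf{ac}_2$ | $\mathsf{ac}_3$ | $\mathsf a\bar{\mathsf c}_1$ | $\mathsf{ab}$ | $\mathsf a\bar{\mathsf b}$ |
|---|---|---|---|---|---|---|---|---|
| $A\le B$ | $2B-A$ | $B$ | $B-A$ | – | $3A-B$ | $2A-B$ | $2A-B$ | $A$ |
| $B\le A$ | $2B-A$ | $2B-A$ | – | $A-B$ | $2A$ | $2A-B$ | $2B-A$ | $2B-A$ |

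The central edge is $\mathsf b\bar{\mathsf b}$ in the first row and $\mathsf a\bar{\mathsf a}$ in the second, with length $2|A-B|$. All lengths are non-negative in the stated ranges, so these are the correct triangulations.

In (5), put $x=(n,0,0)$, $h(\mathsf c_i)=n$, $h(\mathsf a)=n-2m_1$ and $h(\mathsf b)=n-2m_2$. This gives $v$ and $\Omega$. Formula (10) gives
$$\kappa=\frac{B(3AB-A^2-B^2)}{2(67AB-25A^2-22B^2)}\quad(A\le B),\qquad \kappa=\frac{A^2}{8(7A-2B)}\quad(B\le A), \tag{11}$$
with $\kappa=0$ when $A=B=0$. The coefficient of $n^2$ outside $\Theta$ is $\kappa-\frac12v\cdot\Omega^{-1}v=-A/2$. □

For $A=B=1$ the frequencies $\Omega^{-1}v$ are $(2/5,1/4)$ and $\kappa=1/40$, in agreement with the period 20 found in [6]. For $(G_1,\dots,G_4)=(0,1,0,0)$ we have $A=1$ and $B=2$, so the frequencies are $(8/21,5/21)$ and $\kappa=1/21$. Iterating by hand confirms this: $G_n$ repeats the block
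$$0,1,0,0,-1,1,1,-1,0,0,1,0,-1,0,2,-1,0,-1,2,0,-1,$$
which has length 21 and sum 2.

**Corollary 10.** *The Newton polytopes of the Somos-6 Laurent polynomials, divided by $n^2$, converge to a convex body with support function (11). This body is not a polytope. In particular, the Newton polytopes are not Minkowski combinations of finitely many fixed polytopes.*

*Proof.* The coefficients of the Laurent polynomials are positive [2], so $F_n$ is the support function, and $F_n/n^2\to\kappa$. By the two examples and continuity, $B/A$ takes every value in $[1,2]$. Hence $A$ and $B$ are independent linear functions on some open cone with $A<B$, and (11) is not piecewise linear there. A combination of fixed polytopes would make every $F_n$, and hence $\kappa$, linear on the cones of one finite fan. □

For Somos-7, if $\max(A,B)\le0$ then all $\ell_e$ vanish, and $F_n$ is linear plus periodic. Otherwise we have the following.

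**Theorem 11.** *If $\max(A,B)>0$, then $A\le2B\le3A$, and the solution of the ultradiscrete Somos-7 equation is*
$$F_n=c_0+c_0'(-1)^n+c_1n+c_2n^2+\Theta(z+nv;\Omega).$$
*For $A\le B$,*
$$c_2=\tfrac{B-2A}4,\qquad v=\begin{pmatrix}3A-2B\\B\end{pmatrix},\qquad \Omega=\begin{pmatrix}9A-6B&0\\0&5B\end{pmatrix}.$$
*For $B\le A$,*
$$c_2=-\tfrac A4,\qquad v=\begin{pmatrix}2A-B\\2B-A\end{pmatrix},\qquad \Omega=\begin{pmatrix}6A-3B&B-A\\B-A&8B-3A\end{pmatrix}.$$

*Proof.* Here $f_0$ is $\mathsf a$ or $\mathsf b$, so $K=1$. The term $(-1)^n$ comes from $d_1=2$. The central edge is as in Theorem 9, and the other lengths are:

| | $\mathsf{bc}_1$ | $\mathsf{bc}_2$ | $\mathsf{bc}_3,\ \mathsf b\bar{\mathsf c}_3$ | $\mathsf{ac}_2,\ \mathsf a\bar{\mathsf c}_1$ | $\mathsf{ac}_3$ | $\mathsf{ab}$ | $\mathsf a\bar{\mathsf b}$ |
|---|---|---|---|---|---|---|---|
| $A\le B$ | $2B$ | $B$ | $B-A$ | – | $3A-2B$ | $3A-2B$ | $3A-2B$ |
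| $B\le A$ | $3B-A$ | $2B-A$ | – | $A-B$ | $A$ | $B$ | $2B-A$ |

The inequalities follow from concavity, and the same substitution as in Theorem 9 gives the formulas. □

Throughout the range $A\le B$, the sequence $F_n-Bn^2/60$ is therefore linear plus a sequence of period 30. For $B<A$ the frequencies vary with $B/A$.

## 5. Concluding Remarks

We have solved (1) by finding optimal forests on a torus and maximizing a concave quadratic function over odd integer functions on a hexagon. These functions correspond to flows on $\Gamma$ that are reversed by $P\mapsto-P$, which is why we call the solution a theta function of Prym type.

The argument does not lift the data to a complex curve, and it covers singular tropical curves. It also applies to any solution of (2) whose rhombus weights are $\Lambda$-periodic, in the form given by Propositions 1 and 6.

The periodic term $\omega$ in (5) is constant when the heaviest forest has a single cycle. We have not tried to remove it in the other cases, and we do not claim that the parameters in (5) are unique. The full Somos-$k$ equations with $k\ge8$ are not of the form (1), and our method does not apply to them.
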